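\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{On Kakutani equivalence of products of surface flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Cartesian square of a typical Kochergin flow, in any genus, is not loosely Bernoulli, and neither is a product of two typical Arnol'd flows run at almost any speeds.
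In both cases we compute Ratner's invariant for any number of factors.
In particular, the Cartesian powers of a typical Kochergin flow are pairwise not Kakutani equivalent.
\end{abstract}

\section{Introduction}

Two ergodic flows are \emph{Kakutani equivalent} if one is isomorphic to an integrable time change of the other.
Flows equivalent to an irrational linear flow on the two-torus are called \emph{standard}, or loosely Bernoulli of zero entropy, \cite{Ka77}, \cite{ORW82}.
M.~Ratner proved that horocycle flows are standard, \cite{Ra78}, whereas their Cartesian squares are not, \cite{Ra79}.
She separated all their Cartesian powers by a numerical invariant $e$, \cite{Ra81}, which was later computed for unipotent flows in \cite{KVW21}.
Mixing alone does not decide the matter: there are mixing systems, even smooth ones, with a standard square, \cite{Ge81}, \cite{Tr19}.

The ergodic minimal components of area-preserving surface flows are special flows over interval exchanges, and so they are standard.
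A degenerate saddle gives the roof a power singularity (Kochergin flows, \cite{Ko75}).
A non-degenerate saddle loop gives an asymmetric logarithmic one (Arnol'd flows, \cite{Ar91}, \cite{SK92}).
A.~Kanigowski and D.~Wei, \cite{KW19}, showed that a product of two typical Kochergin flows on the torus with \emph{different} exponents is not standard, and Wei, \cite{We19}, gave bounds for the invariant of such products.
A related theorem for staircase transformations with alternating heights is proved in \cite{KR18}.

These three results rely on the two factors separating orbits at different rates.
To our knowledge the case of equal exponents, which contains the analogue of Ratner's theorem on squares, has remained open.
The same is true of products of Arnol'd flows and of the exact value of $e$.
We prove the following (definitions are in Section~\ref{defs}).

\begin{tw}\label{mainth}
Let $d\geq2$.
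\begin{enumerate}[(a)]
\item If $\cT^1,\ldots,\cT^d$ are Kochergin flows over regular interval exchanges, with exponents $\kappa_1,\ldots,\kappa_d$, then
$$e(\cT^1\times\cdots\times\cT^d)=d-1+\kappa_1+\cdots+\kappa_d.$$
\item If $\cT^1,\ldots,\cT^d$ are Arnol'd flows with frequencies in $\cD$, then for almost every $(\sigma_1,\ldots,\sigma_d)\in\R_+^d$,
$$e\bigl((T^1_{\sigma_1t}\times\cdots\times T^d_{\sigma_dt})_{t\in\R}\bigr)=d-1.$$
\end{enumerate}
In particular, none of these products is standard.
\end{tw}

Almost every irreducible interval exchange is regular, the set $\cD$ has full measure, and the factors need not be distinct.

The proof is built on the idea by which A.~Kanigowski and A.~Solomko, \cite{KS18}, showed that von Neumann flows have infinite rank.
Nearby orbits drift apart in the flow direction, partly by a uniform shear and partly by jumps at the singularity.
Hence every moment of closeness lies in a window where the orbits are often apart, and a covering argument adds up the windows.
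A time change can absorb the drift of one flow, but in a product it has to absorb all the drifts at once.
So we apply the idea to the \emph{difference} of two drifts.
As in \cite{Ra79}, we also show that orbits cannot be realigned quickly, and as in \cite{KW19} and \cite{KR18}, we sort the matched times by scale.

The new point is to exclude cancellation between drifts of the same size (Proposition~\ref{mainprop}).
For Kochergin flows we compare the drifts at two time scales.
For Arnol'd flows we use that at distance $1/L$ the roof acts like a von Neumann roof with a jump of order $\log L$ (Lemma~\ref{vn}).
The two shears may then cancel, but the two sequences of jumps cannot.

\section{Basic definitions}\label{defs}

We identify $\T=\R/\Z$ with $[0,1)$.
For $x\in\R$ let $\{x\}$ be its fractional part, $\langle x\rangle\in[-\frac12,\frac12)$ its representative modulo $1$, and $\|x\|=|\langle x\rangle|$.
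Lebesgue measure of a set is written $|\cdot|$.
The letters $C,c$ denote positive constants which may change from line to line.
They depend on the flows and on fixed parameters such as $\eta$, but never on the large parameters $R$, $L$, $N$.

\subsection{Special flows}

Let $S$ be an interval exchange of $[0,1)$ and write $\phi^{(n)}=\sum_{j<n}\phi\circ S^j$.
Let $f$ be integrable with $\inf f>0$, and put $I=\int f$.
The \emph{special flow} $\cT=(T_t)$ acts on $\{(x,s)\mid 0\leq s<f(x)\}$, with normalized Lebesgue measure, by
$$T_t(x,s)=(S^nx,\,s+t-f^{(n)}(x)),\qquad f^{(n)}(x)\leq s+t<f^{(n+1)}(x).$$
We call $x$ the \emph{base coordinate}, $s$ the \emph{height} and $n$ the \emph{number of steps}.
The flow $(T_{\sigma t})$ is isomorphic to the special flow under $f/\sigma$.
The \emph{drift} between the orbits of $x$ and $x+\gamma$ is
$$D(n;x,\gamma):=f^{(n)}(x+\gamma)-f^{(n)}(x).$$

\subsection{Kochergin and Arnol'd flows}

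We call $S$ \emph{regular} if the following two conditions hold.
\begin{enumerate}[(R1)]
\item For every $\eps>0$ and all large $m$, every orbit segment of length $m$ meets every interval of length $m^{-1+\eps}$.
\item There is $\nu>0$ such that $|\phi^{(m)}(x)-m\int\phi|\leq Cm^{1-\nu}(\Var\phi+\sup|\phi|)$ for all $x$, $m$ and all $\phi$ of bounded variation.
\end{enumerate}
Interval exchanges of Roth type, which have full measure for every irreducible permutation, are regular.
Indeed, (R2) is the estimate of Birkhoff sums in \cite[\S2]{MMY05}.
For (R1), recall from \cite[\S1]{MMY05} that the heights and inverse widths of the towers of order $k$ are all $Q_k^{1+o(1)}$, where $Q_{k+1}=Q_k^{1+o(1)}$.
Moreover, for a fixed $r$, each tower of order $k+r$ passes through every floor of order $k$.

\begin{df}
Let $\Sigma$ be the set of endpoints of the intervals exchanged by $S$.
A \emph{Kochergin flow} is a special flow whose roof $f$ is $C^2$ off $\Sigma$ and, on each side of each $z\in\Sigma$, either extends as a $C^2$ function or satisfies
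$$|x-z|^{2+\kappa'}f''(x)\to A\quad\text{as }x\to z$$
for some $A>0$ and $0\leq\kappa'<1$.
The largest $\kappa'$ is required to be positive. It is the \emph{exponent} $\kappa$ of the flow.
\end{df}

\begin{df}
An \emph{Arnol'd flow} with frequency $\alpha$ is a special flow over the rotation of $\T$ by $\alpha$ whose roof $f\in C^2(0,1)$ satisfies
$$f(x)=-A_+\log x-A_-\log(1-x)+O(1),$$
and $x^2f''(x)\to A_+$, $x^2f''(1-x)\to A_-$ as $x\to0^+$, where $A_\pm>0$ and $b:=A_+-A_-\neq0$.
In this case we put $\kappa=0$ and $\Sigma=\{0\}\subset\T$.
\end{df}

The values of $f$ on $\Sigma$ are irrelevant and we set them equal to $1$.
Kochergin flows over ergodic interval exchanges are mixing, \cite{Ko75}, so their products are ergodic.
The products in Theorem~\ref{mainth}(b) are ergodic for almost all speeds, because each factor has countably many eigenvalues.

Let $\cD$ be the set of $\alpha$ such that $\|k\alpha\|\geq c/(k\log^2(k+1))$ for some $c>0$ and all $k\geq1$.
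For $\alpha\in\cD$ the denominators satisfy $q_{n+1}\leq Cq_n\log^2(q_n+1)$.
Writing $m$ as a sum of at most $C\log^3(m+1)$ denominators and applying the Denjoy--Koksma inequality, we get
\begin{equation}\label{DK}
\Bigl|\phi^{(m)}(x)-m\int\phi\Bigr|\leq C\Var\phi\,\log^3(m+1).
\end{equation}
In particular these rotations are regular.

Let $d_\Sigma(x)$ be the distance from $x$ to $\Sigma$.
For both kinds of flows,
$$|f'|\leq Cd_\Sigma^{-1-\kappa},\qquad -C\leq f''\leq Cd_\Sigma^{-2-\kappa},\qquad f\in L^{1+c}.$$
For $\lambda\geq2$ call $x$ \emph{$(m,\lambda)$-typical} if $d_\Sigma(S^jx)\geq1/(\lambda m)$ for $0\leq j<m$ and
$$\sum_{j<m}d_\Sigma(S^jx)^{-r-\kappa}\leq(\lambda m)^{r+\kappa}\log(\lambda m),\qquad r=1,2.$$

\begin{lm}\label{typ}
The points which are not $(m,\lambda)$-typical have measure at most $C/\lambda$.
If $x$ is $(m,\lambda)$-typical and $|u|\leq1/(2\lambda m)$, then $S^j(x+u)=S^jx+u$ for $j\leq m$, and
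$$|f'|^{(m)}(x+u)\leq C(\lambda m)^{1+\kappa}\log(\lambda m),\qquad |f''|^{(m)}(x+u)\leq C(\lambda m)^{2+\kappa}\log(\lambda m).$$
\end{lm}

\begin{proof}
The first condition in the definition fails on a set of measure at most $C/\lambda$.
The integral of $d_\Sigma^{-r-\kappa}$ over $\{d_\Sigma\geq1/(\lambda m)\}$ is at most $C(\lambda m)^{r+\kappa-1}\log(\lambda m)$, so Markov's inequality takes care of the second.
The remaining assertions hold because a shift by $u$ changes each $d_\Sigma(S^jx)$ by a factor of at most $2$.
\end{proof}

\subsection{Ratner's invariant}

Let $\cT$ be an ergodic flow on $(X,\mu)$ and $\cP$ a finite partition.
An \emph{$(N,\eps)$-matching} of $p$ with $p'$ is an increasing absolutely continuous map $h\colon A\to[0,N]$, where $A\subset[0,N]$, such that
\begin{itemize}
\item $|A|,|h(A)|>(1-\eps)N$ and $|h'-1|<\eps$;
\item $\cP(T_tp)=\cP(T_{h(t)}p')$ for $t\in A$.
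\end{itemize}
The \emph{$(N,\eps)$-ball} around $p$ consists of all $p'$ admitting such a matching.
Let $\cN(N,\eps,\cP)$ be the least number of these balls covering a set of measure greater than $1-\eps$, and put
$$e(\cT)=\sup_\cP\ \limsup_{\eps\to0}\ \liminf_{N\to\infty}\frac{\log\cN(N,\eps,\cP)}{\log N}.$$
By \cite{Ra81} (see also \cite{KVW21}), $e$ is an invariant of Kakutani equivalence and vanishes for standard flows.

From now on $\cT=(T_t)$ is the product of the flows $\cT^i$, acting on $(X,\mu)$, and objects attached to $\cT^i$ carry the index $i$.
In case (b) the speeds are absorbed into the roofs.
We put
$$\chi=\sum_i(1+\kappa_i),\qquad m_0=\min\{1,\inf f_1,\ldots,\inf f_d\}.$$
The theorem asserts that $e(\cT)=\chi-1$.

\begin{lm}\label{upper}
$e(\cT)\leq\chi-1$.
\end{lm}

\begin{proof}
Fix $\cP$ and small $\eps,\eta>0$.
Choose a union $\cK$ of compact subsets of the atoms, lying in the interior of $X$ and away from the sets $\Sigma_i$, with $\mu(\cK)>1-\eps^2/10$.
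There is $\delta>0$ with the following property.
If $(x_i,s_i)_i\in\cK$ and $(T^i_{u_i}(y_i,0))_i\in\cK$, where $|y_i-x_i|\leq\delta$ and $|u_i-s_i|\leq\delta$, then these two points lie in one atom.

Let $\tau(p)$ be the first positive time at which the first component of $T_tp$ lies in $[0,N^{-1+\eta}]\times\{0\}$.
By (R1) this takes at most $N^{1-\eta/2}$ steps.
Consider the points $p$ such that:
\begin{itemize}
\item $\tau(p)\leq\eps N/5$, and $T_tp\notin\cK$ for a set of $t\in[0,N]$ of measure at most $\eps N/5$;
\item all base coordinates of $p$ are $(\lceil N/m_0\rceil+2,N^\eta)$-typical;
\item all heights of $T_{\tau(p)}p$ are at most $N^\eta$.
\end{itemize}
For large $N$ they have measure greater than $1-\eps$.
This follows from the ergodic theorem, Markov's inequality, Lemma~\ref{typ}, and the fact that $\tau$ depends only on the first component.

Sort these points according to the position of $T_{\tau(p)}p$, with precision $N^{-1-\kappa_i-4\eta}$ in the $i$-th base coordinate and $\delta/2$ in the heights.
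The first base coordinate is confined to an interval of length $N^{-1+\eta}$, so there are $O(N^{\chi-1+5d\eta})$ classes.
Let $p,p'$ be in one class.
By Lemma~\ref{typ}, the drifts between the components of $T_{\tau(p)}p$ and $T_{\tau(p')}p'$ are $O(N^{-2\eta}\log N)$, hence below $\delta/2$, for the remaining time $N-\tau(p)$.
Therefore $h(t)=t-\tau(p)+\tau(p')$ is an $(N,\eps)$-matching on the set of $t\in[\tau(p),N]$ with $h(t)\leq N$ and $T_tp,T_{h(t)}p'\in\cK$.
Each class thus lies in one ball, and $\eta$ is arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{mainth}}

Throughout this section $R$ is a large power of $2$.
For an ordered pair of factors, labelled $1$ and $2$, we write $\theta=I_1/I_2$ and $\bar n=\lfloor\theta n\rfloor$.

We first describe the admissible speeds in case (b).
For $0<\xi<1/10$ let
$$\cB_i(R,\xi)=\{k\in\Z\mid |k|\leq R^{1+\xi},\ \|k\alpha_i\|\leq R^{-1+\xi}\}.$$
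By \eqref{DK} this set has $O(R^{2\xi})$ elements.
Since $\alpha_i\in\cD$, its non-zero elements satisfy $|k|\geq R^{1-2\xi}$ and $\|k\alpha_i\|\geq R^{-1-2\xi}$ for large $R$.
A pair of Arnol'd flows is \emph{non-resonant} if
\begin{equation}\label{N1}
|b_1J_1-b_2J_2|\geq cJ_1^{-2}\qquad\text{for all }J_1,J_2\in\Z,\ J_1\neq0,
\end{equation}
and if, for every rational $\xi$ and all large $R$, every non-zero $(k_1,k_2)\in\cB_1(R,\xi)\times\cB_2(R,\xi)$ satisfies
\begin{equation}\label{N2}
|\theta k_1-k_2|\geq R^{1-7\xi},\qquad |\langle k_1\alpha_1\rangle+\theta\langle k_2\alpha_2\rangle|\geq R^{-1-7\xi}.
\end{equation}
Condition \eqref{N1} holds for almost every value of $b_1/b_2$.
Each of the $O(R^{4\xi})$ pairs in \eqref{N2} excludes a set of $\theta$ of measure $O(R^{-5\xi})$, so \eqref{N2} holds for almost every $\theta$ by the Borel--Cantelli lemma.
A change of speeds multiplies $b_1/b_2$ and $\theta$ by $\sigma_2/\sigma_1$.
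Hence, for almost all speeds, every ordered pair of factors is non-resonant, and we assume this in case (b).

For a small rational $\eta>0$ put
$$H'=\lfloor R^{1+2\eta}\rfloor,\qquad H=\lfloor R^{1+40\eta}\rfloor,\qquad Z=\lfloor R^{1+42\eta}\rfloor,\qquad\rho=(\log R)^{-1/25}.$$
The \emph{scale} of a displacement $\gamma_i$ in the $i$-th factor is $r_i=|\gamma_i|^{-1/(1+\kappa_i)}\in(0,\infty]$.
Everything we need about the base dynamics is collected in the next statement.

\begin{pr}\label{mainprop}
Consider two Kochergin flows over regular interval exchanges, or a non-resonant pair of Arnol'd flows with frequencies in $\cD$.
There is $\omega\in(0,1)$ such that for every sufficiently small rational $\eta$ and all large $R$ there is a set $B\subset[0,1)^2$, $|B|\geq1-\rho$, with the following properties.
Put $W=R^{1-\omega}$, let $(x_1,x_2)\in B$, and let $x_i+\gamma_i\in[0,1)$, where $R\leq r_1\leq R^{1+\eta}$ and $r_1\leq r_2$. Then:
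\begin{enumerate}[(i)]
\item\label{pa} $|f_i^{(n)}(x_i)-nI_i|\leq W$ for $0\leq n\leq Z$ and $i=1,2$;
\item\label{pb} if $0\leq n_i,n_i'\leq Z$ satisfy $|I_1n_1-I_2n_2|\leq3W$, $|I_1n_1'-I_2n_2'|\leq3W$ and
$$|S_i^{n_i'}(x_i+\gamma_i)-S_i^{n_i}x_i|\leq R^{-1-\kappa_i},\qquad i=1,2,$$
then $n_1=n_1'$ and $n_2=n_2'$;
\item\label{pc} the set $\cM$ of $n\geq0$ for which there is $n_2\geq0$ with
$$|I_1n-I_2n_2|\leq3W,\qquad |D_1(n;x_1,\gamma_1)-D_2(n_2;x_2,\gamma_2)|\leq4$$
has density at most $\rho$ in at least one of the intervals $[0,H')$, $[0,H)$.
\end{enumerate}
\end{pr}

We postpone its proof and deduce the theorem first.

\begin{proof}[Proof of Theorem~\ref{mainth}]
In view of Lemma~\ref{upper} only the lower bound is needed.
Fix $\eta$ small enough for all ordered pairs of factors, and put $\Lambda=\rho^{-1/3}$.
Let $G_R\subset X$ consist of the points whose heights are at most $\Lambda$ and whose base coordinates, for every ordered pair of factors, lie in the corresponding set $B$.
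Since $f_i\in L^{1+c}$,
\begin{equation}\label{GR}
\mu(X\setminus G_R)\leq C\Lambda^{-c}+C\Lambda^2\rho\leq C(\log R)^{-c}.
\end{equation}

Let $p,p'\in X$, $A\subset[0,N]$, and let $h\colon A\to[0,N]$ be increasing.
For $t\in A$ let $\gamma_i(t)$ be the $i$-th base coordinate of $T_{h(t)}p'$ minus that of $T_tp$.
Let $r(t)$ be the least of the scales of $\gamma_1(t),\ldots,\gamma_d(t)$.
Denote by $E_R$ the set of $t\in A$ such that $T_tp,T_{h(t)}p'\in G_R$, the corresponding heights of these points differ by at most $1$, and $R\leq r(t)<R^{1+\eta}$.

\smallskip
\textit{Claim 1. If $N\geq R^{1+41\eta}$, then $|E_R|\leq C\rho^{2/3}N$.}

Cut $[0,N]$ into intervals of length $H$.
The oscillations of $h$ on the unions of two consecutive intervals add up to at most $2N$.
So, after discarding a set of $t$ of measure $O(R^{-\eta}N)$, we may assume that $h(t')-h(t)\leq R^\eta H$ for all $t'\in A\cap[t,t+H]$.

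Fix such a $t\in E_R$.
Label by $1$ a factor in which $r(t)$ is attained and by $2$ any other factor.
Let $x_1,x_2$ be the base coordinates of $T_tp$ in these factors, and let $\gamma_i=\gamma_i(t)$.
Take $t'\in E_R\cap[t,t+m_0H/2]$.
Let $n_i$ be the number of steps of the first orbit between the times $t$ and $t'$, and $n_i'$ that of the second orbit between $h(t)$ and $h(t')$.
Then $n_i,n_i'\leq Z$, and
\begin{equation}\label{times}
t'-t=f_i^{(n_i)}(x_i)+\Delta_i,\qquad h(t')-h(t)=f_i^{(n_i')}(x_i+\gamma_i)+\Delta_i',
\end{equation}
where $\Delta_i,\Delta_i'$ are the changes of height.
They satisfy $|\Delta_i|,|\Delta_i'|\leq\Lambda$ and $|\Delta_i-\Delta_i'|\leq2$.

Apply Proposition~\ref{mainprop}\eqref{pa}, which does not involve the $\gamma_i$, to both orbits.
It shows that $|I_1n_1-I_2n_2|$ and $|I_1n_1'-I_2n_2'|$ are at most $2W+2\Lambda\leq3W$.
Also $|\gamma_i(t')|\leq R^{-1-\kappa_i}$, so \eqref{pb} gives $n_i=n_i'$.
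Now \eqref{times} shows that both drifts $D_i(n_i;x_i,\gamma_i)$ are within $2$ of the same number $h(t')-h(t)-(t'-t)$.
Hence $n_1\in\cM$.

Each value of $n_1$ corresponds to a set of $t'\in E_R$ of measure at most $\Lambda$.
Moreover, for $H_*\in\{H',H\}$, the inequality $t'-t\leq m_0H_*/2$ implies $n_1<H_*$.
By \eqref{pc}, for at least one of the two values of $H_*$,
\begin{equation}\label{window}
|E_R\cap[t,t+m_0H_*/2]|\leq\Lambda\rho H_*=\rho^{2/3}H_*.
\end{equation}
For each value of $H_*$, cut $[0,N]$ into intervals of length $m_0H_*/2$.
In any such interval, the times $t\in E_R$ satisfying \eqref{window} have measure at most $\rho^{2/3}H_*$.
This follows by applying \eqref{window} to times tending to their infimum.
Summing over the intervals proves Claim~1.

\smallskip
Put $R_k=2^{j_k}$, where $j_{k+1}=\lfloor(1+\eta)j_k\rfloor$ and $j_0$ is large.
Then $R_{k+1}\leq R_k^{1+\eta}$ and $\log R_k$ grows geometrically.
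We can therefore choose $j_0$ so that $G=\bigcap_kG_{R_k}$ has measure at least $1-10^{-4}$, by \eqref{GR}, and so that the bounds of Claim~1 for all the $R_k$ add up to at most $N/10$.

Let $\cP$ be a finite partition with one atom $P_0$ of measure at most $10^{-4}$, whose other atoms have diameter at most $R_0^{-2}$ in every coordinate.
Let $Y_N$ be the set of points which spend time at most $N/100$ in $P_0\cup(X\setminus G)$ during $[0,N]$.
Then $\mu(Y_N)\geq0.98$.
Fix $\eps\leq1/100$, let $N$ be large, and put $r=N^{1/(1+41\eta)}$.

\smallskip
\textit{Claim 2. Suppose that $p,p'\in Y_N$ lie in one $(N,\eps)$-ball. Then for a set of $t\in[0,N]$ of measure at least $N/2$ there is $h(t)\in[0,N]$ such that, for every $i$, the $i$-th base coordinates of $T_tp$ and $T_{h(t)}p'$ differ by at most $r^{-1-\kappa_i}$ and the heights by at most $1$.}

Composing the matchings of the centre of the ball with $p$ and with $p'$, we obtain an increasing map $h\colon A\to[0,N]$ with $\cP(T_tp)=\cP(T_{h(t)}p')$.
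It satisfies $|A|\geq0.9N$ and $|h^{-1}F|\leq2|F|$ for all measurable $F$.
For a set of $t\in A$ of measure at least $0.87N$, both points lie in $G\setminus P_0$.
At these times the heights differ by at most $1$ and $r(t)\geq R_0$.
If $r(t)<r$, then $t\in E_{R_k}$ for some $k$ with $R_k\leq r$.
By Claim~1 such times have measure at most $N/10$, which proves Claim~2.

\smallskip
\textit{Final step.}
For $q=(x_i,s_i)_i\in X$ let
$$U(q)=\prod_i\{T^i_u(y,0)\mid |y-x_i|\leq r^{-1-\kappa_i},\ |u-s_i|\leq2\},$$
so that $\mu(U(q))\leq Cr^{-\chi}$.
Take a ball which meets $Y_N$, fix a point $p$ of the intersection, and set
$$\Phi(p')=|\{(t,t')\in[0,N]\times[0,N+1]\mid T_{t'}p'\in U(T_tp)\}|.$$
Then $\int\Phi\,d\mu\leq CN^2r^{-\chi}$.
By Claim~2, applied with $t'\in[h(t),h(t)+1]$, we have $\Phi\geq N/2$ on the intersection of the ball with $Y_N$.
So this intersection has measure at most $CNr^{-\chi}$.
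It follows that
$$\cN(N,\eps,\cP)\geq cN^{\chi/(1+41\eta)-1}.$$
Letting $\eta\to0$ gives $e(\cT)\geq\chi-1$.
\end{proof}

\subsection{Proof of Proposition~\ref{mainprop}}

The main point is \eqref{pc}, where $B$ must not depend on $\gamma_1,\gamma_2$.
For Kochergin flows, a cancellation of the drifts determines the ratio $\gamma_2/\gamma_1$.
We determine it at two time scales and use convexity to show that the two values rarely agree.
For Arnol'd flows we prove \eqref{pc} for all starting points.
Lemma~\ref{indep} reduces it to an estimate for independent random points, and Lemma~\ref{vn} describes the drift of such a point.
Lemma~\ref{conv} covers the points whose orbits avoid the singularity.

The three lemmas concern Arnol'd flows with frequencies in $\cD$.
In the first two, $L$ is large and
$$\ell=\log L,\qquad K=\ell^{1/12}.$$
Define the integer $J=J(m;x,\gamma)$ by
$$\sum_{j<m}\bigl(\{x+\gamma+j\alpha\}-\{x+j\alpha\}\bigr)=m\gamma-J.$$
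Thus $|J|$ is the number of times the arc from $x$ to $x+\gamma$ hits $0$ in $m$ steps, and $\int|J|\,dx=m|\gamma|$.

\begin{lm}\label{vn}
If $|\gamma|\leq1/L$ and $m\leq CKL$, then
$$\int\bigl|D(m;x,\gamma)-b\ell\,(J(m;x,\gamma)-m\gamma)\bigr|\,dx\leq CK\log\ell.$$
\end{lm}

\begin{proof}
Let $F(x)=f(x)+b\ell\{x\}$ and $g(x)=F(x+\gamma)-F(x)$.
The integrand is $|g^{(m)}|$, and $\int g=0$.
On both sides of $0$, for $\|x\|\leq3/L$, we have
$$F(x)=A_+\ell+O(1+|\log(L\|x\|)|).$$
So the integral of $|g|$ over $\|x\|\leq2/L$ is $O(1/L)$.
For $\|x\|\geq2/L$ we have $|g|\leq CL^{-1}(\|x\|^{-1}+\ell)$ and $|g'|\leq CL^{-1}\|x\|^{-2}$.

Write $g=g_0+g_1$, where $g_0$ is the restriction of $g$ to $\|x\|\leq\ell^3/L$.
Then $\int|g_0|\leq CL^{-1}\log\ell$, $\Var g_1\leq C\ell^{-3}$ and $\int g_1=-\int g_0$.
By \eqref{DK},
$$\int|g^{(m)}|\leq2m\int|g_0|+C\leq CK\log\ell.\qedhere$$
\end{proof}

\begin{lm}\label{conv}
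If $|\gamma|=1/L$ and $m>L$, then for every interval $V\subset\R$,
$$|\{x\mid J(m;x,\gamma)=0,\ D(m;x,\gamma)\in V\}|\leq C|V|L/m.$$
\end{lm}

\begin{proof}
Let $q_n\leq m<q_{n+1}$.
Any $q_n$ consecutive points of an orbit include one within $2/q_n$ of $0$.
Since $f''\geq c\|x\|^{-2}-C$ and $q_n$ is large, we get $f''^{(m)}\geq cmq_n$.

The points $-j\alpha$, $0\leq j<m$, cut $\T$ into $m$ gaps.
For $j\geq q_n$, the point $-(j-q_n)\alpha$ lies at distance $\|q_n\alpha\|<1/m<|\gamma|$ from $-j\alpha$, always on the same side.
So at most $q_n$ gaps have length at least $|\gamma|$.
If $J=0$, the arc from $x$ to $x+\gamma$ lies in one of them.
For each of these gaps, such $x$ form an interval on which $D$ is monotone, with
$$|\partial_xD|=\Bigl|\int_x^{x+\gamma}f''^{(m)}\Bigr|\geq cmq_n/L.$$
The lemma follows.
\end{proof}

\begin{lm}\label{indep}
Consider a non-resonant pair, put $\xi=4\eta$, and let $\phi_1,\phi_2\colon\T\to[0,1]$ satisfy
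$$\Var\phi_i\leq R^{1+\xi/2},\qquad \int|\phi_i(x+\alpha_i)-\phi_i(x)|\,dx\leq R^{-1+\xi/2}.$$
Then, for large $R$ and all $x_1,x_2$,
$$\Bigl|\frac1H\sum_{n<H}\phi_1(x_1+n\alpha_1)\phi_2(x_2+\bar n\alpha_2)-\int\phi_1\int\phi_2\Bigr|\leq CR^{-\eta}.$$
\end{lm}

\begin{proof}
Let $\tilde\phi_i$ be the part of the Fourier series of $\phi_i$ with frequencies in $\cB_i=\cB_i(R,\xi)$.
Since $0\leq\phi_i\leq1$,
$$\sum_k|\hat\phi_i(k)|^2|e^{2\pi iku}-1|^2\leq\int|\phi_i(x+u)-\phi_i(x)|\,dx.$$
Average this first over $0\leq u\leq R^{-1-\xi}$, and then over $u=j\alpha_i$ with $0\leq j<\lceil R^{1-\xi}\rceil$.
In both cases the right side is at most $2R^{-\xi/2}$.
For $k\notin\cB_i$, one of the two averages of $|e^{2\pi iku}-1|^2$ is at least $1$.
Hence $\|\phi_i-\tilde\phi_i\|_2^2\leq4R^{-\xi/2}$.

Next, $\sum_{k\in\cB_i}|\hat\phi_i(k)|\leq CR^\xi$ and $\Var\tilde\phi_i\leq2\pi R^{1+\xi}$.
So $|\phi_i-\tilde\phi_i|^2$ has variation $O(R^{1+2\x i})$.
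Recall that $H=\lfloor R^{1+10\xi}\rfloor$ and that $n\mapsto\bar n$ is boundedly many to one.
By \eqref{DK}, the average of $|\phi_i-\tilde\phi_i|^2$ along the orbit in question is $O(R^{-\xi/2})$.
By the Cauchy--Schwarz inequality we may replace $\phi_i$ by $\tilde\phi_i$ at a cost of $O(R^{-\xi/4})=O(R^{-\eta})$.

Finally, let $(k_1,k_2)\in\cB_1\times\cB_2$ be non-zero and put $\beta_i=\langle k_i\alpha_i\rangle$.
By \eqref{N2},
$$\Bigl|\frac1H\sum_{n<H}e^{2\pi i(n\beta_1+\bar n\beta_2)}\Bigr|\leq\frac{C}{H|\beta_1+\theta\beta_2|}+C|\beta_2|\leq CR^{-3\xi}.$$
The non-constant terms therefore contribute $O(R^{-\xi})$ in total.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mainprop}]
We abbreviate $D_i(n)=D_i(n;x_i,\gamma_i)$ and put $w=\lceil3W/I_2\rceil+1$.
Then $|n_2-\bar n|\leq w$ for the pairs $n,n_2$ in \eqref{pc}.
The set $B$ is obtained by removing finitely many sets of measure $O(R^{-c})$, none of which depends on $\gamma_1,\gamma_2$.

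\smallskip
\textit{Case (A): Kochergin flows.}
In the proofs of \eqref{pa} and \eqref{pb} we treat one factor at a time and omit its index.

Split $f=\min\{f,Z^{\nu/2}\}+f_*$.
The first term has variation $O(Z^{\nu/2})$, since $f$ is monotone near each singularity.
By (R2), its Birkhoff sums up to time $Z$ deviate from their mean by $O(Z^{1-\nu/2})$.
Also $\int f_*\leq CZ^{-2\nu'}$, where $\nu'>0$ depends only on the flow.
So $f_*^{(Z)}\leq Z^{1-\nu'}$ outside a set of measure $O(Z^{-\nu'})$.
This gives \eqref{pa} for small $\eta$, with $\omega$ independent of $\eta$.

For \eqref{pb}, remove the points $x$ for which $d_\Sigma(S^jx)<R^{-1-\kappa/2}$ for some $j\leq Z$.
They have measure $O(R^{42\eta-\kappa/2})$.
For the other points, $S^j(x+\gamma)=S^jx+\gamma$ for $j\leq Z$.
Suppose that $l=|n-n'|>0$, and let $y=S^{\min(n,n')}x$.
Then $S^ly=y+u$ with $|u|\leq2R^{-1-\kappa}$.
Put $a=\lfloor R^{\kappa/4}\rfloor$.
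Since $a|u|<R^{-1-\kappa/2}$, induction gives
$$S^{kl+j}y=S^jy+ku,\qquad 0\leq j<l,\quad 0\leq k<a.$$
So an orbit segment of length $al$ lies in $l$ intervals of total length at most $Za|u|<1/2$.
It therefore misses an interval of length $1/(4l)$.
As $l\leq Z$ and $a$ grows like a power of $R$, this contradicts (R1).

We turn to \eqref{pc}. Put $\lambda=R^{\eta/100}$.
By (R1), every orbit segment of length $m$ comes within $m^{-1+\eps}$ of the strongest singularity, on the appropriate side.
Since $f_i''\geq-C$, it follows that
\begin{equation}\label{convex}
f_i''^{(m)}\geq m^{2+\kappa_i}\lambda^{-1/2}\qquad\text{for }cR\leq m\leq CH.
\end{equation}
We can cut $[0,1)$ into $O(m)$ intervals of length at most $1/m$, inside which $f_i^{(m)}$ is $C^2$.
We call them \emph{$m$-intervals}.

For $H'/\lambda\leq m<H$ write $u_m=f_1'^{(m)}(x_1)$ and $v_m=f_2'^{(\bar m)}(x_2)$.
Call $m$ \emph{good} for $(x_1,x_2)$ if
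\begin{itemize}
\item $x_1$ is $(m,\lambda)$-typical, $x_2$ is $(\bar m+w,\lambda)$-typical, and $S_2^{\bar m-w}x_2$ is $(2w,\lambda)$-typical;
\item $|u_m|\geq m^{1+\kappa_1}/\lambda$ and $|v_m|\geq m^{1+\kappa_2}/\lambda$.
\end{itemize}
By Lemma~\ref{typ} and \eqref{convex}, a given $m$ is good outside a set of measure $O(\lambda^{-1/2})$.

Let $m$ be good and $|n_2-\bar m|\leq w$.
Taylor's formula and Lemma~\ref{typ} give
\begin{align*}
|D_1(m)-\gamma_1u_m|&\leq C\lambda^5m|\gamma_1|\cdot|\gamma_1u_m|,\\
|D_2(n_2)-\gamma_2v_m|&\leq C\lambda^5\bigl(m|\gamma_2|+w/m\bigr)\cdot|\gamma_2v_m|.
\end{align*}
Here $m|\gamma_i|\leq R^{40\eta-\kappa_i}$ and $w/m\leq CR^{-\omega}$.
So for small $\eta$ both relative errors are at most $R^{-\eta}$.
Moreover, since $r_1\leq R^{1+\eta}$,
$$|\gamma_1u_m|\geq R^{-(1+\eta)(1+\kappa_1)}(H'/\lambda)^{1+\kappa_1}/\lambda\geq R^{\eta/2}.$$
Consequently,
\begin{equation}\label{ratio}
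\frac{\gamma_2v_m}{\gamma_1u_m}=1+O(R^{-\eta/2})\qquad\text{for every good }m\in\cM.
\end{equation}

Let $m'\in[H'/\lambda,H')$ and $m\in[H/\lambda,H)$.
Call the pair $(m',m)$ \emph{proportional} if both numbers are good and
$$\Bigl|\frac{u_mv_{m'}}{v_mu_{m'}}-1\Bigr|\leq R^{-\eta/3}.$$
This condition does not involve $\gamma_1,\gamma_2$.
To estimate its probability, fix $x_2$, and suppose that it holds for $x_1=x$ and for $x_1=\tilde x$ in the same $m$-interval.
By Lemma~\ref{typ},
$$|u_{m'}(\tilde x)-u_{m'}(x)|\leq C\lambda^5\frac{m'}{m}|u_{m'}(x)|\leq R^{-\eta}|u_{m'}(x)|.$$
Proportionality then yields
$$|u_m(\tilde x)-u_m(x)|\leq CR^{-\eta/3}|u_m(x)|\leq CR^{-\eta/3}\lambda^3m^{1+\kappa_1}.$$
By \eqref{convex}, $|\tilde x-x|\leq CR^{-\eta/3}\lambda^4/m$.
Summing over the $m$-intervals, we see that a given pair is proportional on a set of measure at most $1/\lambda$.

By Markov's inequality we can remove a set of $(x_1,x_2)$ of measure $O(\lambda^{-1/4})$ so that two things hold.
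In each of the two ranges, the proportion of numbers which are not good is at most $\lambda^{-1/4}$.
The proportion of proportional pairs is also at most $\lambda^{-1/4}$.
If \eqref{pc} failed, the good elements of $\cM$ would fill a proportion at least $\rho/2$ of each range.
By \eqref{ratio}, every pair of them would be proportional.
This is impossible because $\rho^2/4>\lambda^{-1/4}$.

\smallskip
\textit{Case (B): Arnol'd flows.}
We take $\omega=3/4$, so that $W=R^{1/4}$.
Remove the points whose orbits enter $\|x\|<Z^{-2}$ within $Z$ steps.
The restriction of $f_i$ to $\|x\|\geq Z^{-2}$ has variation $O(\log Z)$, so \eqref{pa} follows from \eqref{DK}.

In \eqref{pb}, the integers $k_i=n_i'-n_i$ satisfy $|k_i|\leq Z$ and $\|k_i\alpha_i\|\leq2/R$.
Hence $k_i\in\cB_i(R,42\eta)$.
Also $|\theta k_1-k_2|\leq6W/I_2$, and for small $\eta$ condition \eqref{N2} forces $k_1=k_2=0$.

It remains to prove \eqref{pc}.
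Put $L=1/|\gamma_1|\in[R,R^{1+\eta}]$ and $M=\lfloor KL\rfloor$, and note that $|\gamma_2|\leq1/L$.
For $0\leq m<M$ and $m_2\in\{\bar m,\bar m+1\}$ let
$$\Omega_{m,m_2}(u)=\{(x,y)\in\T^2\mid |D_1(m;x,\gamma_1)-D_2(m_2;y,\gamma_2)|\leq u\}.$$
We first show that
\begin{equation}\label{average}
\frac1M\sum_{m,m_2}|\Omega_{m,m_2}(24)|\leq C\frac{\log K}K.
\end{equation}

Write $J_1=J(m;x,\gamma_1)$ and $J_2=J(m_2;y,\gamma_2)$ for the two crossing numbers, and put $\zeta=b_1\gamma_1-\theta b_2\gamma_2$.
We use Lemma~\ref{vn} and Markov's inequality.
Outside a set of measure $O(1/K)$, the points of $\Omega_{m,m_2}(24)$ satisfy
\begin{equation}\label{jumps}
|J_1|,|J_2|\leq K^2,\qquad |b_1J_1-b_2J_2-m\zeta|\leq\delta:=CK^{-10}\log\ell.
\end{equation}
By Lemma~\ref{conv}, applied for each fixed $y$, the points with $J_1=0$ have measure at most $C\min\{1,L/m\}$.
Their contribution to \eqref{average} is $O(K^{-1}\log K)$.

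Suppose that \eqref{jumps} holds for some $m<M$ with $J_1\neq0$.
By \eqref{N1}, $|b_1J_1-b_2J_2|\geq cK^{-4}$, and hence $|\zeta|\geq cK^{-4}/M$.
Then each of the $O(K^4)$ possible pairs $(J_1,J_2)$ is compatible with at most $1+C\delta K^4M$ values of $m$.
So the proportion of such $m$ is $O(K^4/M+\delta K^8)=O(1/K)$.
This proves \eqref{average}.

Next we pass to the orbit $z_n=(x_1+n\alpha_1,x_2+\bar n\alpha_2)$ and show that
\begin{equation}\label{orbit}
\frac1H\#\{n<H\mid z_n\in\Omega_{m,m_2}(10)\}\leq25\,|\Omega_{m,m_2}(24)|+R^{-\eta/2}.
\end{equation}
Let $\bar f_i$ be the restriction of $f_i$ to $\|x\|\geq L^{-2}$, so that $\Var\bar f_i\leq C\ell$.
Let $\bar D_1(x)$ and $\bar D_2(y)$ be the two drifts defining $\Omega_{m,m_2}$, computed with $\bar f_i$ in place of $f_i$.
They agree with the true drifts outside $O(M)$ intervals of length $2L^{-2}$.
These intervals have total measure $O(R^{-\eta})$, and by \eqref{DK} the orbit visits them with frequency $O(R^{-\eta})$.
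Furthermore,
$$|\bar D_i|\leq C\ell^4,\qquad\Var\bar D_i\leq CM\ell,\qquad\int|\bar D_i(x+\alpha_i)-\bar D_i(x)|\,dx\leq C\ell/L.$$
The first bound is \eqref{DK}, and the last holds because the sum telescopes.

Take a $1$-Lipschitz function $\psi\colon\R\to[0,1]$ which equals $1$ on $[-11,11]$ and vanishes outside $(-12,12)$.
Then
$$\mathbf 1_{\{|\bar D_1-\bar D_2|\leq10\}}\leq\sum_{j\in\Z}\psi(\bar D_1-j)\psi(\bar D_2-j)\leq25\cdot\mathbf 1_{\{|\bar D_1-\bar D_2|\leq24\}}.$$
The sum has $O(\ell^4)$ terms which are not identically zero, and Lemma~\ref{indep} applies to each of them.
This proves \eqref{orbit}.

Now let
$$\cS=\{0\leq n<H\mid |D_1(n)-D_2(\bar n)|\leq5\}.$$
If $n,n+m\in\cS$ and $0\leq m<M$, the cocycle identity gives $z_n\in\Omega_{m,m_2}(10)$ for one of the two values of $m_2$.
Cutting $[0,H)$ into blocks of length $M$ and using the Cauchy--Schwarz inequality, we find at least $(\#\cS)^2M/(4H)$ such pairs $(n,m)$.
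By \eqref{average} and \eqref{orbit},
$$(\#\cS/H)^2\leq CK^{-1}\log K.$$
As $K=\ell^{1/12}$ and $\ell\geq\log R$, the density of $\cS$ in $[0,H)$ is at most $\rho/2$ for large $R$.

Finally, by \eqref{DK}, all $n<H$ outside a set of density $O(R^{-1/4})$ satisfy $\|x_2+j\alpha_2\|\geq R^{-1/2}$ whenever $|j-\bar n|\leq w$.
For such $n$ and for $|n_2-\bar n|\leq w$,
$$|D_2(n_2)-D_2(\bar n)|\leq Cw|\gamma_2|R^{1/2}\leq1.$$
So such an $n$ belongs to $\cS$ as soon as it belongs to $\cM$.
Hence $\cM$ has density at most $\rho$ in $[0,H)$, and \eqref{pc} is proved.
\end{proof}

\section{Concluding remarks}

By Theorem~\ref{mainth}(a), the square of a Kochergin flow over a regular interval exchange has invariant $1+2\kappa$.
Its Kakutani class therefore determines the exponent.
As $\kappa$ ranges over $(0,1)$ we obtain a continuum of pairwise inequivalent squares of standard special flows.

On the torus, the numbers $1+\kappa$ and $1$ are the polynomial slow entropies of typical Kochergin and Arnol'd flows, \cite{Ka18}.
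In both parts of the theorem, $e$ is thus the sum of the slow entropies of the factors minus one.

The restriction on the speeds in part (b) is essential to our argument.
For two copies of one Arnol'd flow run at the same speed, both \eqref{N1} and \eqref{N2} fail, and we do not know whether this product is standard.
Roofs with symmetric logarithmic singularities are not covered either, since they have no growing jump like the one in Lemma~\ref{vn}.

\begin{thebibliography}{MMY05}
\bibitem[Ar91]{Ar91} V.~I.~Arnol'd, \emph{Topological and ergodic properties of closed 1-forms with incommensurable periods}, Funct. Anal. Appl. 25 (1991).
\bibitem[Ge81]{Ge81} M.~Gerber, \emph{A zero-entropy mixing transformation whose product with itself is loosely Bernoulli}, Israel J. Math. 38 (1981).
\bibitem[Ka18]{Ka18} A.~Kanigowski, \emph{Slow entropy for some smooth flows on surfaces}, Israel J. Math. 226 (2018).
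\bibitem[KR18]{KR18} A.~Kanigowski, T.~de la Rue, \emph{Product of two staircase rank one transformations that is not loosely Bernoulli}, arXiv:1812.08027.
\bibitem[KS18]{KS18} A.~Kanigowski, A.~Solomko, \emph{On rank of von Neumann special flows}, Ergodic Theory Dynam. Systems 38 (2018).
\bibitem[KVW21]{KVW21} A.~Kanigowski, K.~Vinhage, D.~Wei, \emph{Kakutani equivalence of unipotent flows}, Duke Math. J. 170 (2021).
\bibitem[KW19]{KW19} A.~Kanigowski, D.~Wei, \emph{Product of two Kochergin flows with different exponents is not standard}, Studia Math. 244 (2019).
\bibitem[Ka77]{Ka77} A.~Katok, \emph{Monotone equivalence in ergodic theory}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977).
\bibitem[Ko75]{Ko75} A.~V.~Kochergin, \emph{On mixing in special flows over a shifting of segments and in smooth flows on surfaces}, Mat. Sb. 96 (1975).
\bibitem[MMY05]{MMY05} S.~Marmi, P.~Moussa, J.-C.~Yoccoz, \emph{The cohomological equation for Roth-type interval exchange maps}, J. Amer. Math. Soc. 18 (2005).
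\bibitem[ORW82]{ORW82} D.~Ornstein, D.~Rudolph, B.~Weiss, \emph{Equivalence of measure preserving transformations}, Mem. Amer. Math. Soc. 37, no. 262 (1982).
\bibitem[Ra78]{Ra78} M.~Ratner, \emph{Horocycle flows are loosely Bernoulli}, Israel J. Math. 31 (1978).
\bibitem[Ra79]{Ra79} M.~Ratner, \emph{The Cartesian square of the horocycle flow is not loosely Bernoulli}, Israel J. Math. 34 (1979).
\bibitem[Ra81]{Ra81} M.~Ratner, \emph{Some invariants of Kakutani equivalence}, Israel J. Math. 38 (1981).
\bibitem[SK92]{SK92} Ya.~G.~Sinai, K.~M.~Khanin, \emph{Mixing for some classes of special flows over rotations of the circle}, Funct. Anal. Appl. 26 (1992).
\bibitem[Tr19]{Tr19} F.~Trujillo, \emph{Smooth mixing transformations with loosely Bernoulli Cartesian product}, arXiv:1912.11445.
\bibitem[We19]{We19} D.~Wei, \emph{Kakutani equivalence for products of some special flows over rotations}, arXiv:1909.04297.
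\end{thebibliography}

\end{document}
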